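\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Landau's extremal problem]{Landau's extremal problem for zero-free regions has no polynomial solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42A05, 42A32; Secondary: 11M26}
\keywords{Zero-free region, nonnegative trigonometric polynomials, Landau's extremal problem, trigonometric splines.}

\begin{abstract}
Landau's constant $V$ measures the best zero-free region that his form of de la Vall\'ee Poussin's argument can extract from a nonnegative cosine polynomial.
We prove that no polynomial attains it.
An optimal cosine series exists, but it has uncountably many zeros, and either its frequencies have density zero or all but finitely many of them share a common factor.
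We also prove that $34.484<V<34.4882$, which improves both known bounds and removes about four fifths of the gap between them.
The upper bound comes from an explicit trigonometric spline.
\end{abstract}

\maketitle

\section{Introduction}\label{sectionIntroduction}

Write $s=\sigma+it$, and let $\zeta(s)$ be the Riemann zeta-function.
De la Vall\'ee Poussin deduced from the inequality $3+4\cos\varphi+\cos2\varphi\geq0$ that $\zeta(s)\neq0$ when $\abs{t}$ is large and
\begin{equation}\label{eqnClassical}
\sigma>1-\frac{1}{R_0\log\abs{t}},
\end{equation}
for some constant $R_0$.
Other cosine polynomials give smaller constants, and one naturally asks which polynomial is best.

Landau \cite{Landau} made this question precise in 1908.
Let $P$ be the set of absolutely convergent series $f(\varphi)=\sum_{k\geq0}a_k\cos k\varphi$ such that $f\geq0$ everywhere, every $a_k\geq0$, and $a_1>a_0$.
Let $P_n$ consist of the polynomials in $P$ of degree at most $n$.
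Put $A=A(f)=\sum_{k\geq1}a_k$, and define
\begin{equation}\label{eqnV}
G(f)=\frac{A}{(\sqrt{a_1}-\sqrt{a_0})^2},\qquad
V_n=\inf_{f\in P_n}G(f),\qquad V=\lim_{n\to\infty}V_n.
\end{equation}
Landau showed that every $R_0>V/2$ is admissible in \eqref{eqnClassical}.
Stechkin \cite{Stechkin} later gained a further factor $1-1/\sqrt5$.

The numbers $V_n$ have been determined only for small $n$; see the survey of R\'ev\'esz \cite{RevSurvey} and the work of Tan \cite{Tan}.
Arestov and Kondrat'ev \cite{ArKon} bounded $V$ from both sides in 1990.
Mossinghoff and Trudgian \cite{MT} lowered the upper bound by simulated annealing, using a polynomial $F_{40}$ of degree $40$.
Their values continued to fall as the degree rose, but computations cannot decide whether this process ever stops.
Table~\ref{tableHistory} records these bounds.

\begin{table}[ht]
\caption{Bounds on Landau's constant $V$.}\label{tableHistory}
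\begin{tabular}{llll}
&& Lower & Upper\\
\hline
1990 & Arestov \& Kondrat'ev \cite{ArKon} & $34.468305$ & $34.5035864$\\
2014 & Mossinghoff \& Trudgian \cite{MT} & & $34.4889920009$\\
& Theorem~\ref{thmBounds} & $34.484$ & $34.4882$\\
\hline
\end{tabular}
\end{table}

For $\zeta(s)$ itself, regions of the form \eqref{eqnClassical}, such as those in \cite{MT,BTY}, have recently been overtaken.
A preprint of OpenAI \cite{OpenAI} gives the zero-free half-plane $\sigma>7/8$, and Sono \cite{Sono} reports an announced proof of the Riemann hypothesis.
Cosine polynomials remain the standard tool for more general Dirichlet series \cite{BrRev}, and a zero-free half-plane for a general $L$-function of degree two is an open problem \cite{Sono}.
We do not solve that problem, and we do not widen any known region for $\zeta(s)$.
Our subject is Landau's question, and our main result is that a best polynomial does not exist.

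\begin{thm}\label{thmStructure}
There is an $f\in P$ with $G(f)=V$, and every such $f$ has uncountably many zeros.
In particular, $V_n>V$ for every $n\geq2$.
Moreover, for every such $f$ the set $\Sigma=\{k:a_k>0\}$ has at least one of the following properties.
\begin{enumerate}
\item[(i)] $\Sigma$ has density zero, and $f$ is not real analytic on any interval.
\item[(ii)] Some integer $q\geq2$ divides all but finitely many members of $\Sigma$.
\end{enumerate}
\end{thm}

Our second result determines the first two decimal digits of $V$.

\begin{thm}\label{thmBounds}
We have $34.484<V<34.4882$.
\end{thm}

The same method solves one problem of this kind exactly.
The classical inequality $f(0)\geq2a_1$ is an equality for de la Vall\'ee Poussin's polynomial.
It has the following companion, whose extremal function is of type (ii).

\begin{thm}\label{thmSharp}
Every $f\in P$ satisfies
\[
f(0)\geq\frac92\,a_1-\frac{2\pi}{\sqrt3}\,a_0 .
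\]
Equality holds for the function in $P$ given on $[-\pi,\pi]$ by $(1-\cos u)\sin u$, where $u=\max\{2\pi/3-\abs{\varphi},0\}$.
\end{thm}

Section~\ref{sectionDual} sets up the dual problem, and Section~\ref{sectionStructure} uses it to prove Theorem~\ref{thmStructure}.
Section~\ref{sectionSpline} constructs the spline that gives the upper bound on $V$.
Section~\ref{sectionResults} constructs the measures that complete the proofs of Theorems~\ref{thmBounds} and~\ref{thmSharp}.
Section~\ref{sectionApplications} returns briefly to zero-free regions.

\section{The dual problem}\label{sectionDual}

For a finite measure $\nu$ on $[0,\pi]$, write $\widehat\nu(k)=\int\cos k\varphi\,d\nu(\varphi)$.
Lower bounds in Landau's problems come from integrating $f$ against a positive measure with $\widehat\nu(k)\leq1$ for $k\geq2$.
This method goes back to van der Waerden and was used in \cite{ArKon}.
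R\'ev\'esz \cite{RevDual} established the corresponding duality theorem.
The two lemmas of this section belong to that circle of ideas, and we claim no novelty for them.

Note first that $f\geq0$ forces $a_1\leq2a_0$.
We may therefore normalize any $f\in P$ so that $a_0=1$, and then $a:=a_1$ lies in $(1,2]$.
Since $A\geq a>1$, we have $V\geq(\sqrt2-1)^{-2}>1$.

\begin{lem}\label{lemExists}
The minimum of $G$ over $P$ exists and equals $V$.
\end{lem}

\begin{proof}
If $f\in P$, then its Fej\'er means of large order are polynomials in $P$, and their values of $G$ tend to $G(f)$.
Hence $\inf_PG=V$.

Take a normalized minimizing sequence on which $G\leq V+1$.
Along this sequence $A$ is bounded, and $(\sqrt a-1)^2\geq1/(V+1)$.
Pass to a subsequence on which every coefficient converges, and let $f$ be the series with the limiting coefficients.
By Fatou's lemma, $A(f)$ is at most the lower limit of the values of $A$.
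Each Fej\'er mean of $f$ is a limit of nonnegative polynomials, so $f\geq0$.
Thus $f\in P$ and $G(f)\leq V$.
\end{proof}

\begin{lem}\label{lemDual}
Suppose that $f\in P$ and $G(f)=V$.
There is a finite positive measure $\nu$ on $[0,\pi]$, supported on the zeros of $f$, such that
\begin{enumerate}
\item[(a)] $\widehat\nu(k)\leq1$ for all $k\geq2$, with equality whenever $a_k>0$;
\item[(b)] $\widehat\nu(0)>1$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $f$.
Let $K$ be the cone of cosine series $g=\sum b_k\cos k\varphi$ with nonnegative summable coefficients.
Define $L(g)=\sum\ell_kb_k$, where
\[
\ell_0=V(\sqrt a-1),\qquad \ell_1=1-V\Bigl(1-\frac1{\sqrt a}\Bigr),\qquad \ell_k=1\quad(k\geq2).
\]
This is the derivative at $f$ of the functional $A-V(\sqrt{a_1}-\sqrt{a_0})^2$, which is nonnegative on $P$ and vanishes at $f$.
If $g\in K$ and $g\geq0$, then $f+\delta g\in P$ for small $\delta>0$, and so $L(g)\geq0$.
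Also, $L(f)=A-V(\sqrt a-1)^2=0$.

For real $u\in C[0,\pi]$, put
\[
p(u)=\inf\{L(g):g\in K,\ g\geq u\}.
\]
Large constants are admissible here.
If $g$ is admissible, then $g+\|u\|_\infty\geq0$, so $L(g)\geq-\ell_0\|u\|_\infty$.
Thus $p$ is finite, and it is sublinear because $K$ is a convex cone.
The Hahn--Banach theorem supplies a linear functional bounded above by $p$.
This functional is positive, since $p(u)\leq0$ when $u\leq0$, so it is integration against a positive measure $\nu$.

Taking $u=g=\cos k\varphi$ shows that $\widehat\nu(k)\leq\ell_k$ for all $k\geq0$.
Therefore
\[
0\leq\int f\,d\nu=\sum_{k\geq0}a_k\widehat\nu(k)\leq\sum_{k\geq0}a_k\ell_k=0.
\]
It follows that $\nu$ is supported on the zeros of $f$, and that $\widehat\nu(k)=\ell_k$ whenever $a_k>0$.
This proves (a).
It also gives $\widehat\nu(0)=\ell_0=\sqrt{VA}>1$, which is (b).
\end{proof}

\section{Analyzing the extremal series}\label{sectionStructure}

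We use two classical results.
Wiener's lemma \cite[Ch.~I]{Katznelson} implies that if a finite measure $\mu$ has no atoms, then $\{k:\abs{\widehat\mu(k)}>\epsilon\}$ has density zero for each $\epsilon>0$.
Fabry's g}
Fabry's gap theorem \cite[Ch.~5]{Montgomery} concerns a power series of radius of convergence $1$ whose exponents have density zero.
It states that such a series cannot be continued across any arc of the unit circle.

\begin{proof}[Proof of Theorem~\ref{thmStructure}]
A minimizer exists by Lemma~\ref{lemExists}.
Let $f$ be any minimizer, take $\nu$ from Lemma~\ref{lemDual}, and write $\nu=\nu_d+\nu_c$, with $\nu_d$ purely atomic and $\nu_c$ free of atoms.

\emph{The atoms have total mass at most $1$.}
Let $m=\widehat{\nu_d}(0)$, and let $0<\epsilon<1$.
Choose finitely many atoms $\varphi_1,\ldots,\varphi_J$ so that the remaining atoms have mass less than $\epsilon$.
By the pigeonhole principle, the integers $k$ with $\cos k\varphi_j>1-\epsilon$ for all $j\leq J$ have positive lower density.
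By Wiener's lemma, one of them has $k\geq2$ and $\abs{\widehat{\nu_c}(k)}\leq\epsilon$.
For this $k$,
\[
1\geq\widehat\nu(k)\geq(1-\epsilon)(m-\epsilon)-2\epsilon.
\]
Letting $\epsilon\to0$ gives $m\leq1$.

\emph{The zeros are uncountable.}
Since $\widehat\nu(0)>1$, we have $\nu_c\neq0$.
A nonzero measure without atoms cannot be supported on a countable set, so $f$ has uncountably many zeros.
In particular, $f$ is not a polynomial.
The compactness argument of Lemma~\ref{lemExists} shows that each $V_n$ with $n\geq2$ is attained in $P_n$.
Hence $V_n>V$.

\emph{The frequencies.}
Suppose that $\Sigma$ does not have density zero.
We show that (ii) holds.
By Lemma~\ref{lemDual}(a) and Wiener's lemma, for each $\epsilon>0$ we have
\begin{equation}\label{eqnNearOne}
\widehat{\nu_d}(k)\geq1-\epsilon
\end{equation}
for all $k\in\Sigma$ outside a set of density zero.
This forces $m=1$.
If $\varphi$ is an atom, then \eqref{eqnNearOne} now implies that
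\[
\nu(\{\varphi\})(1-\cos k\varphi)\leq\epsilon.
\]
When $\varphi/2\pi$ is irrational, the density of the solutions $k$ tends to zero with $\epsilon$, by equidistribution.
When $\varphi/2\pi$ is rational with denominator $d$, the solutions for small $\epsilon$ are the multiples of $d$.
As $\Sigma$ has positive upper density, every atom is a rational multiple of $2\pi$, and the denominators are bounded.

Let $q$ be the least common multiple of these denominators.
Since $f(0)>0$, the point $0$ is not an atom, so $q\geq2$.
The sequence $\widehat{\nu_d}(k)$ has period $q$.
It equals $1$ when $q\mid k$, and it is less than $1$ otherwise.
Lemma~\ref{lemDual}(a) then gives
\[
\widehat{\nu_c}(qk)\leq0\qquad(k\geq1).
\]

Symmetrize $\nu_c$ to an even measure of the same mass on the circle, and let $\lambda$ be its image under $\varphi\mapsto q\varphi$.
The Fourier coefficients of $\lambda$ are the numbers $\widehat{\nu_c}(qk)$.
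Its Fej\'er means are nonnegative at the origin, so for every $N$,
\[
2\sum_{k=1}^{N}\Bigl(1-\frac kN\Bigr)\abs{\widehat{\nu_c}(qk)}\leq\widehat{\nu_c}(0).
\]
Thus the Fourier series of $\lambda$ converges absolutely, and $\lambda$ is absolutely continuous.
The map $\varphi\mapsto q\varphi$ carries null sets to null sets, so $\nu_c$ is absolutely continuous too.
By the Riemann--Lebesgue lemma, $\widehat{\nu_c}(k)\to0$.
Consequently $\widehat\nu(k)<1$, and hence $a_k=0$, for all large $k$ not divisible by $q$.
This is (ii).

Finally, suppose that $\Sigma$ has density zero, and put $H(z)=\sum a_kz^k$.
The radius of convergence of $H$ is exactly $1$, since otherwise $f$ would be analytic and would have only finitely many zeros in a period.
Suppose that $f$ were real analytic on some interval.
Then on this interval $f(\varphi)=H_1(e^{i\varphi})$, with $H_1$ holomorphic near the corresponding arc.
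The function $H-H_1$ is continuous up to that arc and has zero real part on it, so it continues across the arc by reflection.
The same is then true of $H$, contrary to Fabry's theorem.
This proves (i).
\end{proof}

\section{Constructing a trigonometric spline}\label{sectionSpline}

The coefficients of $F_{40}$ in \cite{MT} nearly vanish at the pairs of indices $\{5,6\}$, $\{9,10\}$, $\{12,13\}$, $\{16,17\}$, and so on.
These pairs are spaced about $3.7$ apart.
We construct a function whose coefficients vanish exactly on the periodic continuation of this pattern.
It is a discrete relative of Bohman's function \cite{Bohman}.
Placing zeros at pairs of consecutive integers is a device familiar from Tur\'an's extremal problem on the circle; see \cite{IvRud}.

In this section, let $\theta=2\pi/37$ and $c_r=\cos r\theta$.
Define
\[
R(x)=\prod_{r\in Z}\frac{\cos\theta x-c_r}{1-c_r},\qquad Z=\{5,6,9,10,12,13,16,17\},
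\]
and, with removable singularities filled in,
\[
F(x)=R(x)\prod_{b=1}^{2}\frac{\cos\theta x-c_b}{(1-c_b)(1-x^2/b^2)},\qquad
f_*(\varphi)=1+2\sum_{k\geq1}F(k)\cos k\varphi.
\]
The series converges absolutely, since $F(k)=O(k^{-4})$.

\begin{lem}\label{lemSpline}
The function $f_*$ is nonnegative, has nonnegative coefficients, and vanishes on $[10\theta,\pi]$.
Furthermore,
\begin{equation}\label{eqnClosed}
a_1=\frac{2\theta(1+2c_1)R(1)}{3\sin\theta},\qquad
f_*(0)=\frac{\theta}{3\sin\theta}\sum_{r=-18}^{18}(1+c_1+c_r)R(r).
\end{equation}
\end{lem}

\begin{proof}
The numbers $c_0,\ldots,c_{18}$ decrease, and $\cos\theta k$ is one of them for each integer $k$.
The set $Z\cup\{1,2\}$ is a union of five pairs of consecutive integers.
The two numerator factors belonging to each pair therefore have a nonnegative product at $x=k$, and so $F(k)\geq0$ for $k\geq3$.
For $k=1,2$, each factor of $F(k)$ is positive.

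Write $R(x)=\sum_{\abs{j}\leq8}\beta_je^{ij\theta x}$.
We claim that every $\beta_j\geq0$.
Put $X_j=2\cos j\theta x$ and $Y_r=X_1-2c_r$.
With coefficients rounded to three places,
\begin{align*}
Y_{12}&=X_1+0.900,& Y_9Y_{10}&=X_2+0.169X_1+1.978,\\
Y_6Y_{16}&=X_2+0.774X_1+0.089,& Y_5Y_{13}Y_{17}&=X_3+1.803X_2+1.173X_1+0.565.
\end{align*}
As $R$ is a positive multiple of the product of these four polynomials, the claim follows.

For $b=1,2$, let $B_b(\varphi)=\sin(b(\theta-\abs{\varphi}))$ for $\abs{\varphi}\leq\theta$, and let $B_b(\varphi)=0$ otherwise.
Then $B_b\geq0$, and
\begin{equation}\label{eqnB}
\int_{-\infty}^\infty B_b(\varphi)\cos x\varphi\,d\varphi=\frac{2b(\cos\theta x-\cos b\theta)}{b^2-x^2}.
\end{equation}
Let $B$ be the convolution $B_1*B_2$ divided by its integral $4(1-c_1)\sin^2\theta$.
Comparing Fourier coefficients, we find that
\[
f_*(\varphi)=2\pi\sum_{\abs{j}\leq8}\beta_jB(\varphi-j\theta)\qquad(\abs{\varphi}\leq\pi).
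\]
Since $B\geq0$, and $B$ vanishes outside $(-2\theta,2\theta)$, the first assertions follow.

Direct integration gives
\[
(B_1*B_2)(0)=\tfrac43\sin^3\theta,\qquad (B_1*B_2)(\theta)=\tfrac23(1-c_1)\sin\theta.
\]
Hence $f_*(0)=2\pi((1+c_1)\beta_0+\beta_1)/(3\sin\theta)$.
Also $37\beta_0=\sum R(r)$ and $37\beta_1=\sum c_rR(r)$, where $r$ runs over the residues modulo $37$.
This proves the second formula in \eqref{eqnClosed}.
The first follows on letting $x\to1$ in $F(x)$, because $c_1-c_2=(1-c_1)(1+2c_1)$.
\end{proof}

\begin{table}[ht]
\caption{Values for $f_*$, with the corresponding coefficients of the polynomial $F_{40}$ of \cite{MT}.}\label{tableSpline}
\begin{tabular}{rrlll}
$r$ & \multicolumn{1}{c}{$c_r$} & \multicolumn{1}{c}{$R(r)$} & $a_r(f_*)$ & $a_r(F_{40})$\\
\hline
$1$ & $0.98561591$ & $0.87291134$ & $1.737420$ & $1.737405$\\
$2$ & $0.94287745$ & $0.56992459$ & $1.118046$ & $1.118031$\\
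$3$ & $0.87301411$ & $0.25892631$ & $0.495805$ & $0.495807$\\
$4$ & $0.77803575$ & $0.06506262$ & $0.120424$ & $0.120434$\\
$7$ & $0.37285648$ & $0.00651435$ & $0.010256$ & $0.010264$\\
$8$ & $0.21067927$ & $0.00372401$ & $0.005443$ & $0.005445$\\
$11$ & $-0.29282277$ & $0.00056675$ & $0.000621$ & $0.000625$\\
$14$ & $-0.72195609$ & $0.00083254$ & $0.000615$ & $0.000613$\\
$15$ & $-0.82850965$ & $0.00082783$ & $0.000523$ & $0.000523$\\
$18$ & $-0.99639749$ & $0.00080479$ & $0.000291$ & $0.000292$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tableSpline} lists the nonzero values of $R(r)$ for $1\leq r\leq18$, and $R(0)=1$.
We have $\theta/(3\sin\theta)=0.334940818\ldots$, and the sum in \eqref{eqnClosed} is $13.405487\ldots$\,.
We obtain
\[
a_1>1.73741968,\qquad A(f_*)<3.490045.
\]
Thus $f_*\in P$, and $(\sqrt{a_1}-1)^2>0.10119534$.
By Lemma~\ref{lemExists},
\begin{equation}\label{eqnUpper}
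V\leq G(f_*)<34.4882.
\end{equation}

The last two columns of Table~\ref{tableSpline} suggest that the searches in \cite{MT} were approaching this spline.
Even so, $f_*$ is not optimal.
Its frequencies include every $k\equiv3,4\pmod{37}$, so it satisfies neither alternative of Theorem~\ref{thmStructure}.

\section{Results}\label{sectionResults}

We now construct dual measures from point masses and step functions.
The simplest of them is exactly optimal.

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
Let $\nu$ be the sum of a unit mass at $2\pi/3$ and the density $2\sqrt3$ on $[2\pi/3,\pi]$.
Then $\widehat\nu(0)=1+2\pi/\sqrt3$.
For $k\geq1$, the value of $\widehat\nu(k)$ is $1$, $-1/2-3/k$, or $-1/2+3/k$, according as $k\equiv0$, $1$, or $2\pmod3$.
In particular, $\widehat\nu(1)=-7/2$, and $\widehat\nu(k)\leq1$ for $k\geq2$.
Therefore
\[
0\leq\int f\,d\nu\leq\Bigl(1+\frac{2\pi}{\sqrt3}\Bigr)a_0-\frac72a_1+(f(0)-a_0-a_1),
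\]
which is the required inequality.

The function in the statement is nonnegative, and it equals $B_1-B_2/2$ formed with $\theta=2\pi/3$.
Formula \eqref{eqnB} holds for this $\theta$ too, so the Fourier transform of the function is
\[
\frac{6\cos(2\pi x/3)+3}{(1-x^2)(4-x^2)}.
\]
This is positive at $1$, at $2$, and at the multiples of $3$, and it vanishes at the other positive integers.
We find $a_0=9/(8\pi)$, $a_1=1/\sqrt3$, and $f(0)=3\sqrt3/4$.
The function thus lies in $P$ and gives equality.
\end{proof}

For the lower bound on $V$ we allow negative point masses, and remove them by smoothing.
Fix an integer $q$, let $\theta=2\pi/q$, and let $0<h<\theta/2$.
For $0<j<q/2$, choose real numbers $m_j$, and numbers $s_j\geq0$.
Consider the signed measure on $[0,\pi]$ given by
\[
\nu_0=\sum_jm_j\delta_{j\theta}+\sum_js_j\mathbf 1_{[j\theta,\pi]}(\varphi)\,d\varphi.
\]
Extend $\nu_0$ evenly to the circle, convolve it with the uniform probability measure on $[-h,h]$, and restrict the result to $[0,\pi]$.
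Call this measure $\nu$.

Its density within distance $h$ of $j\theta$ is at least $m_j/(2h)+\sum_{i<j}s_i$, and elsewhere its density is nonnegative.
Hence $\nu$ is positive provided that
\begin{equation}\label{eqnPositive}
m_j+2h\sum_{i<j}s_i\geq0\qquad\text{for every }j.
\end{equation}
Its total mass is
\begin{equation}\label{eqnMass}
\widehat\nu(0)=\sum_j\bigl(m_j+s_j(\pi-j\theta)\bigr).
\end{equation}
For $k\geq1$ we have $\widehat\nu(k)=\rho(k)E(k)$, where
\begin{gather*}
\rho(k)=\frac{\sin kh}{kh},\qquad E(k)=M(k)-\frac{S(k)}k,\\
M(k)=\sum_jm_j\cos jk\theta,\qquad S(k)=\sum_js_j\sin jk\theta.
\end{gather*}
Both $M$ and $S$ have period $q$, with $M$ even and $S$ odd.

We use the four measures specified in Table~\ref{tableWeights}.
Each satisfies \eqref{eqnPositive}.
Table~\ref{tableMS} gives their values of $M$ and $S$.

\begin{table}[ht]
\caption{Exact weights for the four measures. Weights not shown are zero.}\label{tableWeights}
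\begin{tabular}{rlrrr}
$q$ & $h$ & $j$ & \multicolumn{1}{c}{$m_j$} & \multicolumn{1}{c}{$s_j$}\\
\hline
$7$ & $0.125$ & $2$ & $1.518000$ & $4.910000$\\
&& $3$ & $-0.382000$ & $3.967000$\\
\hline
$11$ & $0.04$ & $3$ & $1.513847$ & $4.449964$\\
&& $4$ & $0.046428$ & $2.711032$\\
&& $5$ & $-0.527265$ & $3.459580$\\
\hline
$15$ & $0.04$ & $4$ & $1.547389$ & $3.999082$\\
&& $5$ & $0.122598$ & $2.341713$\\
&& $6$ & $-0.053747$ & $2.197658$\\
&& $7$ & $-0.553620$ & $3.066060$\\
\hline
$12$ & $0.04$ & $3$ & $1$ & $5.3$\\
&& $4$ & $0$ & $2.3$\\
&& $5$ & $0$ & $2.3$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Values of $M$ and $S$, with error less than $2\cdot10^{-6}$.}\label{tableMS}
\begin{tabular}{r|rr|rr}
& \multicolumn{2}{c|}{$q=11$} & \multicolumn{2}{c}{$q=15$}\\
$r$ & $M(r)$ & $S(r)$ & $M(r)$ & $S(r)$\\
\hline
$0$ & $1.033010$ & $0$ & $1.062620$ & $0$\\
$1$ & $0.260060$ & $7.428207$ & $0.361959$ & $7.934378$\\
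$2$ & $-1.902696$ & $-5.807527$ & $-2.097240$ & $-6.196615$\\
$3$ & $1.013218$ & $0.032441$ & $1.032047$ & $0.088929$\\
$4$ & $1.009948$ & $0.022674$ & $1.025349$ & $0.084278$\\
$5$ & $-0.897034$ & $4.321383$ & $-0.611931$ & $4.090610$\\
$6$ & & & $-1.256862$ & $-3.974847$\\
$7$ & & & $1.015367$ & $0.015253$\\
\hline
& \multicolumn{2}{c|}{$q=7$} & \multicolumn{2}{c}{$q=12$}\\
\hline
$0$ & $1.136000$ & $0$ & $1$ & $0$\\
$1$ & $0.006383$ & $6.508113$ & $0$ & $8.441858$\\
$2$ & $-1.605844$ & $-5.231895$ & $-1$ & $-3.983717$\\
$3$ & $1.031461$ & $0.028746$ & $0$ & $-3$\\
$4$ & & & $1$ & $0$\\
$5$ & & & $0$ & $4.458142$\\
$6$ & & & $-1$ & $0$\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{lemCheck}
Each measure in Table~\ref{tableWeights} satisfies $\widehat\nu(k)\leq1.00001$ for all $k\geq2$.
\end{lem}

\begin{proof}
In each case $qh<1$, so $0<\rho(k)<1$ for $2\leq k\leq q$.
In this range we need only examine those $k$ with $E(k)>1$.
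There are none for $q=12$.
For the other three measures, Table~\ref{tableMS} gives the following values, with error less than $4\cdot10^{-6}$.
A blank means that $E(k)\leq1$ or that $k>q$.
\[
\begin{array}{r|cc|ccc}
 & \multicolumn{2}{c|}{h=0.125} & \multicolumn{3}{c}{h=0.04}\\
k & E\ (q=7) & 1/\rho(k) & E\ (q=11) & E\ (q=15) & 1/\rho(k)\\
\hline
2 & 1.010104 & 1.010493 & 1.001067 & 1.001068 & 1.001067\\
3 & 1.021879 & 1.023828 & 1.002404 & 1.002404 & 1.002404\\
4 & 1.038647 & 1.042915 & 1.004280 & 1.004280 & 1.004279\\
6 & 1.091069 & 1.100290 & & & \\
7 & 1.136000 & 1.140001 & 1.013187 & 1.013188 & 1.013187\\
8 & & & 1.017273 & 1.017273 & 1.017273\\
10 & & & 1.002881 & & 1.027173\\
11 & & & 1.033010 & 1.033011 & 1.033011\\
12 & & & & 1.039458 & 1.039458\\
15 & & & & 1.062620 & 1.062619
\end{array}
\]
This settles $2\leq k\leq q$.

Table~\ref{tableMS} also shows that, for every residue $r$,
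\[
-3\leq M(r)-\frac{\abs{S(r)}}q\leq M(r)+\frac{\abs{S(r)}}q\leq M(0).
\]
Hence $-3\leq E(k)\leq M(0)$ for $k>q$.
For these $k$ we also have $-1/\pi\leq\rho(k)\leq\rho(q)$.
Since $\rho(q)M(0)=\widehat\nu(q)$, it follows that $\widehat\nu(k)\leq\max\{3/\pi,\widehat\nu(q)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBounds}]
The upper bound is \eqref{eqnUpper}.
For the lower bound, let $f\in P$ be normalized.
Integrating $f$ against one of the four measures, and applying Lemma~\ref{lemCheck}, gives
\[
0\leq\widehat\nu(0)+a\widehat\nu(1)+1.00001(A-a).
\]
Thus, if $C_1\leq-\widehat\nu(1)$ and $C_0\geq\widehat\nu(0)$, then
\begin{equation}\label{eqnLine}
A\geq\Lambda(a):=a+\frac{C_1a-C_0}{1.00001}.
\end{equation}
Admissible values of $C_1$ and $C_0$, obtained from Table~\ref{tableMS} and \eqref{eqnMass}, appear in Table~\ref{tableLines}.

\begin{table}[ht]
\caption{The lines \eqref{eqnLine} and the intervals on which they are used.}\label{tableLines}
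\begin{tabular}{rlllll}
$q$ & $C_1$ & $C_0$ & $[u,v]$ & $\Lambda(u)>$ & $\Lambda(v)>$\\
\hline
$7$ & $6.4848$ & $9.5272$ & $[1.55,1.7]$ & $2.0742$ & $3.1969$\\
$11$ & $7.16623$ & $10.69841$ & $[1.7,1.7379]$ & $3.18416$ & $3.49366$\\
$15$ & $7.57039$ & $11.40081$ & $[1.7379,1.8]$ & $3.49365$ & $4.02586$\\
$12$ & $8.4396$ & $12.9381$ & $[1.8,2]$ & $4.0531$ & $5.9410$\\
\hline
\end{tabular}
\end{table}

Put $\Psi(a)=34.484(\sqrt a-1)^2$.
At $a=1.55$, $1.7$, $1.7379$, $1.8$, and $2$, its values are less than
\[
2.06974,\quad 3.18354,\quad 3.49362,\quad 4.02492,\quad 5.91652,
\]
respectively.
So each line in Table~\ref{tableLines} exceeds $\Psi$ at both ends of its interval.
As $\Psi$ is convex, the line exceeds $\Psi$ on the whole interval.

On $[1,1.55]$ we use the inequality $f(\pi)\geq0$, which gives $A\geq2a-1$.
This line also exceeds $\Psi$ at both ends of the interval, and hence throughout it.
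Therefore $G(f)>34.484$ for every $f\in P$.
Since the minimum is attained, $V>34.484$.
\end{proof}

\subsection{Potential improvements}

We have not determined $V$ exactly, and we do not know which alternative of Theorem~\ref{thmStructure} occurs.
Larger values of $q$ in the construction above should raise the lower bound.
We expect that the upper bound is much the closer of the two, and that $V=34.488\ldots$, but we have no proof of this.

\section{Applications}\label{sectionApplications}

Theorems~\ref{thmStructure} and~\ref{thmBounds} locate the limits of the two classical methods recalled in Section~\ref{sectionIntroduction}.

\begin{cor}
As $f$ ranges over the polynomials in $P$, the infimum of Landau's constant $G(f)/2$ lies in $(17.242,17.2441)$.
The infimum of Stechkin's constant $(1-1/\sqrt5)G(f)/2$ lies in $(9.5311,9.5324)$.
In both methods, every polynomial is strictly outperformed by another.
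\end{cor}

\begin{proof}
The two infima are $V/2$ and $(1-1/\sqrt5)V/2$, so the bounds follow from Theorem~\ref{thmBounds}.
Neither infimum is attained, by Theorem~\ref{thmStructure}.
\end{proof}

In particular, no polynomial of any degree improves on $F_{40}$ in either method by as much as $0.015\%$.

\end{document}
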